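\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\olambda{{\overline\lambda}}
\newcommand\omu{{\overline\mu}}
\newcommand\onu{{\overline\nu}}
\newcommand\CC{{\mathbb C}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fq{{\mathfrak q}}
\newcommand\ft{{\mathfrak t}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\pagestyle{plain}
\title[Horn inequalities for the adjoint varieties]{Root-theoretic Young diagrams and\\
Horn inequalities for the adjoint varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N15}
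\keywords{Root-theoretic Young diagrams, Adjoint varieties, Horn inequalities}

\begin{abstract}
We determine which products of Schubert classes on a (co)adjoint variety are nonzero.
The answer is a root-system uniform list of linear inequalities on root-theoretic Young
diagrams, valid for any number of factors. D.~Searles-A.~Yong showed that, in row-length
coordinates, a polytopal answer exists only for planar diagrams. Our inequalities need no
planarity. The largest amount by which they fail is the codimension of the set of
translates of the Schubert varieties that meet.

We also show that the criterion closes up into a recursion on cominuscule and adjoint
varieties, apart from exactly two products, one in type $F_4$ and one in type $E_7$.
This extends the cominuscule Horn recursion of K.~Purbhoo-F.~Sottile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview} Our subject is this question:
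\begin{quote}
Can \emph{root-system uniform} linear inequalities decide whether a product of Schubert
classes is nonzero?
\end{quote}

Let $G$ be a simple complex algebraic group with opposite Borel subgroups $B$ and $B_-$,
maximal torus $T=B\cap B_-$, Weyl group $W$ and roots $\Phi=\Phi^+\cup\Phi^-$. For a
parabolic subgroup $P\supseteq B$, let $L\supseteq T$ be its Levi subgroup and let
$\Lambda=\Lambda_{G/P}$ be the poset of roots of its unipotent radical. If $w$ is the
shortest element of $wW_L$, its inversion set
$\olambda=\{\gamma\in\Phi^+:w\gamma\in\Phi^-\}$ lies in $\Lambda$. As in \cite{SY}, it is
called a {\bf root-theoretic Young diagram} (RYD), or a {\bf shape}. The Schubert variety
$X_\olambda=\overline{B_-wP/P}$ has codimension $|\olambda|$ and class
$\sigma_\olambda\in H^\star(G/P)$. Let $S^{\tt nonzero}(G/P)$ consist of the triples
$(\olambda,\omu,\onu)$ such that $\sigma_\onu$ occurs in $\sigma_\olambda\cdot\sigma_\omu$.

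For Grassmannians, $S^{\tt nonzero}(G/P)$ is cut out by Horn's inequalities. This is due to
A.~Klyachko \cite{Klyachko} and A.~Knutson-T.~Tao \cite{KT}, and P.~Belkale \cite{Belkale}
gave a geometric proof. K.~Purbhoo-F.~Sottile \cite{PS} found necessary and sufficient
inequalities for all cominuscule $G/P$, and suggested that this family is the natural limit
of their tangent space method. For general $G/P$, necessary inequalities are given in
\cite{BK06,Purbhoo,PS}. Horn recursions for the Belkale-Kumar deformation of the cup product
were obtained in type $A$ by E.~Richmond \cite{Richmond}, and in types $B$ and $C$ by
P.~Belkale-S.~Kumar \cite{BK10}. In the classical types there is also a randomized
polynomial time test, due to I.~Pak-C.~Robichaux \cite{PR}; see \cite{CFXY} for later work
on vanishing.

The (co)adjoint varieties were studied by D.~Searles-A.~Yong. Let $\theta$ be the highest
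root. Normalize the invariant form by $(\theta,\theta)=2$ and put
$\Phi_j=\{\gamma\in\Phi:(\gamma,\theta)=j\}$. The variety $G/P$ is {\bf adjoint} if $L$ has
root system $\Phi_0$, so that $\Lambda=\Phi_1\cup\{\theta\}$. Its {\bf coadjoint} partner is
given by the same nodes of the dual Dynkin diagram, and its Schubert classes are indexed by
the same shapes. By \cite[Theorem~1.1]{SY}, the structure constants of the two partners agree
after each Schubert class is rescaled by a nonzero number. The same theorem says that, when
RYDs are recorded by their row lengths, $S^{\tt nonzero}(G/P)$ is polytopal if and only if
$\Lambda$ is planar. This leaves out types $D$ and $E$, and Searles-Yong ask whether another
natural encoding does better. Their proof goes type by type and uses computer calculations
for the exceptional groups.

We give inequalities that work in every type. Call $\varphi$ a {\bf test vector} if
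\begin{itemize}
\item[(I)] $\varphi$ is a long root; or
\item[(II)] $\varphi=\beta+\beta'$ for long roots $\beta,\beta'\in\Phi_1$ with
$(\beta,\beta')=1$.
\end{itemize}
(If $G$ is simply-laced, all roots are long.) Set
\[I(\varphi)=\{\theta\}\cup\{\gamma\in\Phi_1:(\gamma,\varphi)>0\}\subseteq\Lambda.\]
A $W_L$-orbit of test vectors has a unique $L$-dominant element $\varphi^+$. Let
$Q\subseteq L$ be the parabolic subgroup with roots
$\{\alpha\in\Phi_0:(\alpha,\varphi^+)\geq0\}$, and write $B_L^-=B_-\cap L$. The element
$\varphi=u\varphi^+$ of the orbit indexes the Schubert cell $\Omega_\varphi=B_L^-uQ/Q$. Let
$\sigma_\varphi\in H^\star(L/Q)$ be the class of its closure. A tuple
$(\varphi_1,\ldots,\varphi_m)$ from a single orbit is {\bf feasible} if
$\sigma_{\varphi_1}\cdots\sigma_{\varphi_m}\neq0$. Our main result is:

\begin{Theorem}\label{thm:main}
Let $G/P$ be adjoint and let $\olambda_1,\ldots,\olambda_m$ be RYDs. Then
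$\sigma_{\olambda_1}\cdots\sigma_{\olambda_m}\neq0$ if and only if
\begin{equation}\label{eqn:horn}
\sum_{i=1}^m|\olambda_i\cap I(\varphi_i)|\ \leq\ |I(\varphi_1)|
\end{equation}
for every feasible tuple $(\varphi_1,\ldots,\varphi_m)$ of test vectors. The same criterion
holds for the coadjoint partner of $G/P$.
\end{Theorem}

Necessity of (\ref{eqn:horn}) is an instance of the general necessary conditions of
\cite{PS}. The new assertion is sufficiency, and its proof does not use the classification of
root systems. To our knowledge, this is the first uniform Horn criterion for the ordinary cup
product beyond the (co)minuscule family.

Theorem~\ref{thm:main} concerns only nonzeroness. We do not obtain the uniform counting rule
for the structure constants that is also sought in \cite{SY}.

\subsection{Excess, codimension and polytopality}
From now on $G/P$ is adjoint. The {\bf excess} of a feasible tuple is the left side of
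(\ref{eqn:horn}) minus the right side. Let $d$ be the codimension in $G^m$ of
\[\{(g_1,\ldots,g_m):g_1X_{\olambda_1}\cap\cdots\cap g_mX_{\olambda_m}\neq\emptyset\}.\]
By S.~Kleiman's transversality theorem \cite{Kleiman}, a product of Schubert classes on a flag
variety is nonzero exactly when general translates of the Schubert varieties (equivalently,
of the cells) meet. So $\sigma_{\olambda_1}\cdots\sigma_{\olambda_m}\neq0$ if and only if
$d=0$. Together with the rescaling quoted above, the next result therefore implies
Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:codim}
Every feasible tuple has excess at most $d$. If $d>0$, some feasible tuple has excess
exactly $d$.
\end{Theorem}

Identify a shape with its characteristic vector in ${\mathbb Z}^\Lambda$. This encoding
answers the question of Searles-Yong.

\begin{Corollary}\label{cor:polytope}
For every (co)adjoint variety, planar or not, $S^{\tt nonzero}$ is the set of lattice points
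of the polytope in $({\mathbb R}^\Lambda)^3$ defined by:
\begin{itemize}
\item[(i)] each of the three vectors $x$ lies in $[0,1]^\Lambda$, is weakly decreasing on the
poset $\Phi_1$, and satisfies
$x_\gamma+x_{\theta-\gamma}-1\leq x_\theta\leq x_\gamma+x_{\theta-\gamma}$ for
$\gamma\in\Phi_1$;
\item[(ii)] $|\onu|=|\olambda|+|\omu|$;
\item[(iii)] the inequalities (\ref{eqn:horn}) hold for
$(\olambda,\omu,w_L(\Lambda\setminus\onu))$, where $w_L$ is the longest element of $W_L$.
\end{itemize}
\end{Corollary}
\begin{proof}
Condition (i) says that a subset of $\Lambda$ and its complement in $\Phi^+$ are both closed
under addition of roots. This characterizes inversion sets. The shape
$w_L(\Lambda\setminus\onu)$ is Poincar\'e dual to $\onu$, and depends affinely on $\onu$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

Any set of $0/1$ vectors is the set of lattice points of its convex hull, so the content of
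Corollary~\ref{cor:polytope} is the explicit list of inequalities.

\begin{Example}
The smallest non-planar case is $OG(2,8)$. Here $\Phi_1$ is the poset of subsets of
$\{1,2,3\}$. For $\{i,j,k\}=\{1,2,3\}$ let $\olambda_i=\{\emptyset,\{j\},\{k\}\}$ and
$\varphi_i=\{j,k\}$. Then $L/Q=({\mathbb P}^1)^3$, and $\sigma_{\varphi_i}$ is the pullback
of a point from the $i$th factor. So $(\varphi_1,\varphi_2,\varphi_3)$ is feasible. Since
\[I(\varphi_i)=\{\theta,\{j\},\{k\},\{j,k\},\{1,2,3\}\},\]
the excess is $2+2+2-5=1$. Hence
$\sigma_{\olambda_1}\sigma_{\olambda_2}\sigma_{\olambda_3}=0$.\qed
\end{Example}

\begin{Example}
Such inequalities do not suffice for all flag varieties; cf.~\cite{Purbhoo}. For $SL_4/B$ we
have $L=T$, and the analogues of (\ref{eqn:horn}) are
$\sum_i|\olambda_i\cap I|\leq|I|$ for upper order ideals $I\subseteq\Phi^+$. The inversion
sets of $2314$, $2134$ and $1432$ miss the highest root, use the middle simple root twice,
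and use each other root once. So all these inequalities hold. However,
$\sigma_{2314}\sigma_{2134}=\sigma_{3214}$ is not Poincar\'e dual to $\sigma_{1432}$, so the
triple product is zero.\qed
\end{Example}

\subsection{Definition of sporadic shapes; main theorem on the recursion}
As in \cite{SY}, a shape is {\bf on} if it contains $\theta$, and {\bf off} otherwise. Call a
feasible tuple {\bf reduced} if its entries are long roots and they do not all lie in
$\Phi_0\cap\Phi^+$. Using Bourbaki's numbering, we define two {\bf sporadic} shapes:
\begin{align*}
F_4:&\quad\{\gamma\in\Lambda:\gamma\preceq\alpha_1+2\alpha_2+2\alpha_3\},\\
E_7:&\quad\{\gamma\in\Lambda:\gamma\preceq
\alpha_1+\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+\alpha_6\}.
\end{align*}
They have $5$ and $11$ roots respectively, which is $|\Lambda|/3$ in both cases.

\begin{Theorem}\label{thm:recursion}
\begin{itemize}
\item[(A)] Suppose the nonempty shapes among $\olambda_1,\ldots,\olambda_m$ are not exactly
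three copies of a sporadic shape. Then Theorems~\ref{thm:main} and~\ref{thm:codim} hold using
only reduced tuples.
\item[(B)] If $\olambda$ is sporadic then $\sigma_\olambda^3=0$, although
$(\olambda,\olambda,\olambda)$ satisfies (\ref{eqn:horn}) for every feasible triple of long
roots.
\end{itemize}
\end{Theorem}

This is a closed recursion. For $\varphi=\pm\theta$ the variety $L/Q$ is a point. For
$\varphi\in\Phi_{\pm1}$ it is a product of cominuscule varieties, because
$|(\alpha,\varphi)|\leq1$ for all $\alpha\in\Phi_0$. There, feasibility is decided by
\cite{PS}. For $\varphi\in\Phi_0$ it is the adjoint variety of a simple factor of $L$, and
the negative roots index its on shapes. Since sporadic shapes are off, part (A) decides which
tuples are reduced, and no exception arises further down the recursion.

One can also list the reduced tuples directly by jeu de taquin. On the cominuscule varieties,
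use the rule of H.~Thomas-A.~Yong \cite{TY}. On the adjoint ones, Poincar\'e duality reduces
a product with an on factor to structure constants in the lower half of the cohomology. These
are computed by the rule of P.-E.~Chaput-N.~Perrin \cite{CP11,CP12}.

In type $F_4$, the sporadic triple is the one excluded by the last inequality
$\lambda_1+\mu_1-\nu_3\leq9$ in the list computed in \cite[Section~2.2]{SY}.

\subsection{Organization}
Section~2 turns Theorem~\ref{thm:codim} into a problem about subspaces of a symplectic
representation $V$ of $L$. Section~3 describes the $L$-orbits in $V$. In Section~4 we prove
Theorem~\ref{thm:codim}. The first step there is to study the orbit of a general vector in an
intersection of tangent spaces. This idea comes from A.~Schofield \cite{Schofield}, Belkale
\cite{Belkale} and Purbhoo-Sottile \cite{PS}. For one kind of orbit it yields a subspace that
need not be stable under a parabolic subgroup, and so gives no inequality. We get past this
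by using a Clifford module to bound the number of terms in a linear relation, and then
deforming the relation. Section~5 proves Theorem~\ref{thm:recursion}; it is the only place
where the classification is used.

\section{Reduction to linear algebra}

\subsection{Conormal spaces}
Identify the Cartan subalgebra $\ft$ with its dual, so that each long root is its own coroot.
Let $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$ be the grading defined by $\theta$, and fix root
vectors $e_\gamma\in\fg_\gamma$. Then $\fl=\fg_0$ is the Lie algebra of $L$, and
$\fg_{\pm2}=\CC e_{\pm\theta}$. Put $V=\fg_1$. The formula $[x,x']=\omega(x,x')e_\theta$
defines a symplectic form on $V$, which $L$ preserves up to scalars. The symbol $\perp$
always refers to $\omega$. For $y\in\fl$ and $x\in V$ we write $yx=[y,x]$. Set
\[M_\olambda=\bigoplus_{\gamma\in\olambda\setminus\{\theta\}}\fg_\gamma
\qquad\mbox{and}\qquad
V_\varphi=\bigoplus_{\gamma\in I(\varphi)\setminus\{\theta\}}\fg_\gamma.\]
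The closure properties of inversion sets give:

\begin{Fact}\label{fact:shapes}
The space $M_\olambda$ is $B_L^-$-stable. If $\olambda$ is off then
$M_\olambda\subseteq M_\olambda^\perp$. If $\olambda$ is on then
$M_\olambda^\perp\subseteq M_\olambda$.
\end{Fact}

Fix $\olambda_1,\ldots,\olambda_m$, and suppose $k$ of them are on. For
$l=(l_1,\ldots,l_m)\in L^m$ put $M_i=l_iM_{\olambda_i}$, and let $\fb_i$ be the Lie algebra
of $l_iB_L^-l_i^{-1}$. Define
\[K=\bigcap_iM_i^\perp\qquad\mbox{and}\qquad
R=\Big\{(\xi_1,\ldots,\xi_m)\in\bigoplus_iM_i:\ \sum_i\xi_i=0\Big\}.\]
Elements of $R$ are {\bf relations}. We have
\begin{equation}\label{eqn:euler}
\sum_i\dim M_i=\dim V-\dim K+\dim R.
\end{equation}
The next lemma refines the tangent space criterion \cite[Proposition~2]{BK06} in our setting.

\begin{Lemma}\label{lemma:d}
For general $l$ we have $d=\max(0,\dim R+k-1)$.
\end{Lemma}
\begin{proof}
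Let $X_i^\circ=B_-w_iP/P$ be the Schubert cell of $\olambda_i$. The variety
\[Y=\{(x,g_1,\ldots,g_m):x\in g_iX_i^\circ\mbox{ for all }i\}\]
is smooth and irreducible, of dimension $\dim G^m+|\Lambda|-\sum_i|\olambda_i|$. Its image in
$G^m$ is dense in the locus defining $d$. The differential of $Y\to G^m$ has kernel
$\bigcap_iT_x(g_iX_i^\circ)$, and its rank at a general point is the dimension of the image.

Using the action of $G$, take $x$ to be the base point of $G/P$. Then
$g_iX_i^\circ=p_iw_i^{-1}X_i^\circ$ with $p_i\in P$ general. The cotangent space at $x$ is
$V\oplus\fg_2$, and the conormal space of $w_i^{-1}X_i^\circ$ is
$N_i=\bigoplus_{\gamma\in\olambda_i}\fg_\gamma$. Hence
\[d=\dim\ker\Big(\bigoplus_ip_iN_i\to V\oplus\fg_2\Big).\]
Write $p_i=\exp(a_i+a_i')\,l_i$ with $a_i\in V$ and $a_i'\in\fg_2$. If $\olambda_i$ is on then
$p_iN_i=M_i\oplus\fg_2$. Otherwise $p_iN_i=\{\xi+\omega(a_i,\xi)e_\theta:\xi\in M_i\}$.

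If $k\geq1$, the image of the map is $(\sum_iM_i)\oplus\fg_2$, so $d=\dim R+k-1$. If $k=0$,
the kernel is that of the linear form $\sum_i\omega(a_i,\xi_i)$ on $R$. Every linear form on
$R$ arises in this way, so $d=\max(0,\dim R-1)$.
\end{proof}

\subsection{Test spaces}
Fix an orbit of test vectors. For $z=gQ\in L/Q$, the {\bf test space} $V_z=gV_{\varphi^+}$ is
well defined. The {\bf positions} of $z$ are the test vectors $\varphi_i$ with
$z\in l_i\Omega_{\varphi_i}$. By Fact~\ref{fact:shapes},
$\dim(M_i\cap V_z)=|\olambda_i\cap I(\varphi_i)\cap\Phi_1|$. Thus
\begin{equation}\label{eqn:excess}
\sum_i|\olambda_i\cap I(\varphi_i)|-|I(\varphi_1)|
=\Big(\sum_i\dim(M_i\cap V_z)-\dim V_z\Big)+k-1.
\end{equation}
Call a subspace $J\subseteq V$ {\bf extremal} if $J=\sum_i(M_i\cap J)$ and $J$ contains every
component of every relation. In that case
\begin{equation}\label{eqn:extremal}
\sum_i\dim(M_i\cap J)=\dim J+\dim R.
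\end{equation}

\begin{Lemma}\label{lemma:reduction}
Every feasible tuple has excess at most $d$. If $d>0$, $l$ is general and $V_z$ is extremal,
then the positions of $z$ form a feasible tuple of excess $d$.
\end{Lemma}
\begin{proof}
By Kleiman's theorem, for general $l$ the feasible tuples are exactly the tuples of positions
of points $z$. The kernel of $\bigoplus_i(M_i\cap V_z)\to V_z$ lies in $R$. So the
parenthesized term in (\ref{eqn:excess}) is at most $\dim R$, with equality if $V_z$ is
extremal. Now apply Lemma~\ref{lemma:d}.
\end{proof}

It remains to find an extremal test space when $d>0$.

\section{The orbits of $L$ on $V$}

The orbits are well known; see, e.g., G.~R\"ohrle \cite{Rohrle}. We derive what we need in a
way that covers all types at once.

\subsection{Rank}
The {\bf rank} of a nonzero $v\in V$ is the largest $r$ with $(\ad v)^re_{-\theta}\neq0$. It
is constant on $L$-orbits. By the graded Jacobson-Morozov theorem, there is an
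$\mathfrak{sl}_2$-triple $(v,\tau,v^-)$ with $\tau\in\fg_0$ and $v^-\in\fg_{-1}$. After
translating by $L$ we may assume $\tau\in\ft$.

\begin{Lemma}\label{lemma:orbits}
One of the following holds.
\begin{itemize}
\item[(1)] $r=1$, $\tau=\beta$ is a long root in $\Phi_1$, $v\in\fg_\beta$, and
$\fl v=(\fl v)^\perp=V_\beta$.
\item[(2)] $r=2$ and $\tau=\theta+\kappa$ for a long root $\kappa\in\Phi_0$.
\item[(3)] $r=3$, $\tau=\theta+\beta$ for a long root $\beta\in\Phi_1$, and
$(\fl v)^\perp=\fg_\beta=V_{\beta-\theta}$.
\item[(4)] $r=4$, $\tau=2\theta$, and $(\fl v)^\perp=0=V_{-\theta}$.
\end{itemize}
Moreover, $L$ has finitely many orbits on $V$.
\end{Lemma}
\begin{proof}
The vector $e_{-\theta}$ is killed by $v^-$, so it is a lowest weight vector. Hence
$r=(\theta,\tau)$, and $r\leq4$ because $\fg_3=0$. The element $2\theta-\tau$ centralizes the
triple, so it is orthogonal to $\tau=[v,v^-]$. Thus $(\tau,\tau)=2r$, and $r\geq1$.

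Write $V(j)$ and $\fl(j)$ for the eigenspaces of $\tau$. The form $\omega$ pairs $V(j)$ with
$V(r-j)$. By $\mathfrak{sl}_2$-theory, $\fl(j-2)v=V(j)$ for $j\geq1$. Decompose $\fg$ into
graded irreducible $\mathfrak{sl}_2$-modules. A summand that does not meet $\fg_{\pm2}$ lies
in $\fg_{-1}\oplus\fg_0\oplus\fg_1$. So it can contribute only the weights $0,\pm1$ to $\fl$,
and only the weights $0,1,2$ to $V$. The summands through $\fg_{\pm2}$ have dimension $r+1$.
If $r\geq2$ they contribute the weights $\pm(r-4)$ to $\fl$, and if $r=1$ they contribute
none.

For odd $r$ it follows that all weights of $\fl$ are at least $-1$. Therefore
\[\fl v=\bigoplus_{j\geq1}V(j)\qquad\mbox{and}\qquad(\fl v)^\perp=\bigoplus_{j\geq r}V(j).\]

If $r=1$, choose $\beta$ with $\fg_\beta\subseteq V(2)$. Then
$|\beta-\tau|^2=(\beta,\beta)-2\leq0$, which gives (1). If $r=2$, choose $\kappa$ with
$\fg_\kappa\subseteq\fl(2)$. Then $|\theta+\kappa-\tau|^2=(\kappa,\kappa)-2\leq0$, which
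gives (2). If $r=3$, the only weight at least $3$ in $V$ comes from the summand through
$\fg_{-2}$. So $(\fl v)^\perp=V(3)$ is a root space $\fg_\beta$, and
$|\theta+\beta-\tau|^2=(\beta,\beta)-2\leq0$ gives (3). If $r=4$, then $|2\theta-\tau|^2=0$,
so $V=V(2)=\fl v$.

Only finitely many $\tau$ occur. Since $\fl(0)v=V(2)$, the vector $v$ lies in the dense orbit
on $V(2)$ of the centralizer of $\tau$ in $L$. So $\tau$ determines the orbit of $v$.
\end{proof}

\begin{Lemma}\label{lemma:plane}
Let $\Pi\subseteq V$ have dimension $1$ or $2$, and suppose all its nonzero vectors have rank
one. Then $\fl\Pi$ is a test space.
\end{Lemma}
\begin{proof}
If $\dim\Pi=1$, use Lemma~\ref{lemma:orbits}(1). Suppose $\dim\Pi=2$. A line of rank one is a
translate of a long root space, so its stabilizer in $L$ is parabolic. Two parabolic subgroups
share a maximal torus. So we may assume $\Pi=\fg_\beta\oplus\fg_{\beta'}$. The roots
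$\beta,\beta'$ are long, since $r=(\tau,\tau)/2$. If $(\beta,\beta')$ were $0$ or $-1$, then
$e_\beta+e_{\beta'}$ would have $\tau=\beta+\beta'$ or $\tau=2(\beta+\beta')$ respectively,
and hence rank $2$ or $4$. Thus $(\beta,\beta')=1$.

Now $\beta-\beta'$ is a long root in $\Phi_0$, so $|(\gamma,\beta-\beta')|\leq1$ for
$\gamma\in\Phi_1$. Hence $(\gamma,\beta+\beta')>0$ if and only if $(\gamma,\beta)>0$ or
$(\gamma,\beta')>0$. That is, $\fl\Pi=V_\beta+V_{\beta'}=V_{\beta+\beta'}$.
\end{proof}

\subsection{Vectors of rank two}\label{sec:ranktwo}
Let $v$ and $\kappa$ be as in Lemma~\ref{lemma:orbits}(2). Superscripts will denote
eigenspaces of $\kappa$:
\[V=V^{-1}\oplus V^0\oplus V^1,\qquad\fl=\fl^{-2}\oplus\cdots\oplus\fl^2,\qquad
\fl^{\pm2}=\fg_{\pm\kappa}.\]
Put
\[E=V^1=V_\kappa,\qquad n=\dim E,\qquad s=\dim V^0,\qquad f=e_{-\kappa}.\]
Then $v\in E$ and $\dim V=2n+s$. Since $f:V^1\to V^{-1}$ is bijective,
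$\langle x,x'\rangle=\omega(x,fx')$ is a nondegenerate symmetric form on $E$. The word
\emph{isotropic} will refer to this form.

By $\mathfrak{sl}_2$-theory for $(v,\tau,v^-)$, we have $\fl^0v=E$, the map $y\mapsto yv$ is
a bijection $\fl^{-1}\to V^0$, and $(\ad v)^2f\neq0$. The last fact says
$\langle v,v\rangle\neq0$. Rescale $f$ so that $\langle v,v\rangle=1$. Then
\[\fl v=E\oplus V^0\oplus\CC fv\qquad\mbox{and}\qquad
(\fl v)^\perp=E':=\{x\in E:\langle x,v\rangle=0\}.\]
For $x\in E$, define $\Gamma_x\in{\rm End}(V^0)$ by $\Gamma_x(yv)=yx$ for $y\in\fl^{-1}$.

\begin{Lemma}\label{lemma:clifford}
\begin{itemize}
\item[(a)] For $x\in E$, $(\ad x)^2e_{-\theta}$ is a fixed nonzero multiple of
$\langle x,x\rangle e_\kappa$. In particular, nonzero isotropic vectors have rank one.
\item[(b)] For $x\in E'$ we have $\Gamma_x^2=-\langle x,x\rangle$. If $x\in E'$ is nonzero and
isotropic, the image of $\Gamma_x$ has dimension $s/2$.
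\end{itemize}
\end{Lemma}
\begin{proof}
(a) The vector $(\ad x)^2e_{-\theta}$ lies in $\fl^2$. Its Killing pairing with $f$ equals the
pairing of $e_{-\theta}$ with $(\ad x)^2f=-\langle x,x\rangle e_\theta$.

(b) Let $y,y'\in\fl^{-1}$, and write $[y,y']=af$. Since $y$ and $y'$ act in
$\mathfrak{sp}(V)$,
\[2\,\omega(yx,y'x)=-\omega(x,[y,y']x)=-a\langle x,x\rangle\qquad\mbox{for all }x\in E.\]
Comparing with the case $x=v$ gives $\Gamma_x^*\Gamma_x=\langle x,x\rangle$, where $*$ is the
adjoint for $\omega$ on $V^0$. Polarize and use $\Gamma_v=1$. This gives
$\Gamma_x^*=-\Gamma_x$ for $x\in E'$, and the first claim follows.

If $x\in E'$ is nonzero and isotropic, choose $x'\in E'$ with $\langle x,x'\rangle\neq0$. Then
$\Gamma_x^2=0$, while $\Gamma_x\Gamma_{x'}+\Gamma_{x'}\Gamma_x$ is a nonzero scalar. So the
kernel and image of $\Gamma_x$ coincide.
\end{proof}

We identify the flag variety of the orbit $W_L\kappa$ with
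$L\cdot[e_\kappa]\subseteq{\mathbb P}(\fl)$. The point $[e_\kappa]$ has test space $E$, and its
stabilizer has Lie algebra $\fq=\fl^0\oplus\fl^1\oplus\fl^2$. By
Lemma~\ref{lemma:clifford}(a) there is an $L$-equivariant morphism
\[\zeta:L\cdot v\to L\cdot[e_\kappa],\qquad\zeta(u)=[(\ad u)^2e_{-\theta}].\]
The kernel of its differential at $v$ is $\fq v=E$.

\section{Proof of Theorem~\ref{thm:codim}}

\subsection{Two deformation lemmas}
Over the open subset of $L^m$ where $\dim R$ is minimal, the spaces $K$ and $R$ form vector
bundles. Their total spaces are irreducible. So any invariant that takes finitely many
values, on constructible sets, is constant near a general point $(l,v)$ or $(l,\xi)$. This
applies to the $L$-orbits of $v$ and of the $\xi_i$. When $v$ has rank two, it also applies to
the positions of $\zeta(v)$. Translating all the data by one element of $L$, we put $v$ in the
form of Lemma~\ref{lemma:orbits}.

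\begin{Lemma}\label{lemma:vector}
Let $l$ and $v\in K$ be general. Then $(\fl v)^\perp$ is extremal. If $v$ has rank two, then
also
\begin{equation}\label{eqn:stratum}
M_i^\perp\cap\fl v\subseteq\fb_iv+E\qquad\mbox{for all }i.
\end{equation}
\end{Lemma}
\begin{proof}
Given $y_1,\ldots,y_m\in\fl$, extend $v$ to a section $v(t)$ of $K$ along the curve
$l_i(t)=\exp(ty_i)l_i$. Then $\exp(-ty_i)v(t)\in M_i^\perp$. So the derivative $v'$ at $t=0$
solves
\begin{equation}\label{eqn:deform}
v'-y_iv\in M_i^\perp\qquad\mbox{for all }i.
\end{equation}
Two solutions differ by an element of $K$, so every solution comes from some section. Since
$v(t)\in L\cdot v$ for small $t$, every solution lies in $\fl v$.

If $\xi\in R$, then $\sum_i\omega(\xi_i,y_iv)=\sum_i\omega(\xi_i,v')=0$. The $y_i$ are
arbitrary, so each $\xi_i$ lies in $(\fl v)^\perp$. Next, any element of
$\bigcap_i(M_i^\perp+\fl v)$ solves (\ref{eqn:deform}) for some $y_1,\ldots,y_m$. Hence this
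intersection equals $\fl v$. Taking orthogonal complements gives
$(\fl v)^\perp=\sum_i(M_i\cap(\fl v)^\perp)$. Thus $(\fl v)^\perp$ is extremal.

Suppose $v$ has rank two. The positions of $\zeta(v(t))$ with respect to $l(t)$ are constant.
That is, $\zeta(\exp(-ty_i)v(t))$ stays in the orbit of $\zeta(v)$ under $l_iB_L^-l_i^{-1}$.
Differentiating shows that $v'-y_iv\in\fb_iv+E$ for every solution of (\ref{eqn:deform}).
Given $u\in M_i^\perp\cap\fl v$, choose $y_i$ with $y_iv=-u$, and put $y_j=0$ for $j\neq i$.
Then $v'=0$ is a solution, and (\ref{eqn:stratum}) follows.
\end{proof}

\begin{Lemma}\label{lemma:relation}
Let $l$ and $\xi\in R$ be general. Then $J=\sum_i\fl\xi_i$ is extremal.
\end{Lemma}
\begin{proof}
Extend $\xi$ to a section $\xi(t)$ of $R$ along the same curve $l(t)$, with derivative $\xi'$.
Since $\xi_i(t)\in L\cdot\xi_i$, we have $\xi_i'\in\fl\xi_i$. Since
$\exp(-ty_i)\xi_i(t)\in M_i$, the vector $y_i\xi_i-\xi_i'$ lies in $M_i\cap J$. These vectors
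sum to $\sum_iy_i\xi_i$, which is an arbitrary element of $J$. So $J=\sum_i(M_i\cap J)$. When
all $y_i=0$, the derivative $\xi'$ can be any relation. So the components of every relation
lie in $J$.
\end{proof}

\subsection{Positions in the rank two case}
Suppose the general $v\in K$ has rank two, and use the notation of Section~\ref{sec:ranktwo}.
Let $\varphi_1,\ldots,\varphi_m\in\Phi_0$ be the positions of $[e_\kappa]$. Put
\[b_i=\dim(M_i\cap E)\qquad\mbox{and}\qquad
c_i={\rm codim}\,\Omega_{\varphi_i}=\dim\fl/(\fb_i+\fq).\]

\begin{Lemma}\label{lemma:local}
If $M_i\cap E\not\subseteq E'$, then $\varphi_i$ is a negative root. If
$M_i\cap E\subseteq E'$, then:
\begin{itemize}
\item[(a)] $\olambda_i$ is off and $\varphi_i$ is a positive root;
\item[(b)] $M_i\cap E$ is totally isotropic;
\item[(c)] there are subspaces $C\subseteq A\subseteq V^0$, of dimensions $c_i$ and $s-c_i$,
with $\Gamma_x(A)\subseteq C$ for all $x\in M_i\cap E$;
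\item[(d)] $\dim M_i\geq2b_i+c_i$;
\item[(e)] if $b_i>0$ then $c_i\geq s/4$.
\end{itemize}
\end{Lemma}
\begin{proof}
We drop the index $i$. The algebra $\fb\cap\fq$ contains a Cartan subalgebra of $\fl$. Some
element of $\exp(\fl^1\oplus\fl^2)$ conjugates this subalgebra into $\fl^0$. That element fixes
$e_\kappa$ and every vector of $E$, so applying it to $(\fb,M)$ affects neither
(\ref{eqn:stratum}) nor the statement. We may therefore assume $\kappa\in\fb$. Then $\fb$, $M$
and $M^\perp$ are graded, and exactly one of $e_\kappa$ and $f$ lies in $\fb$. The pair
$(\fb,[e_\kappa])$ is conjugate to $({\rm Lie}\,B_L^-,[e_\varphi])$. So $\varphi$ is positive
if and only if $f\in\fb$.

The inclusion $M^1\subseteq E'$ is equivalent to $fv\in M^\perp$. If $f\in\fb$ this holds,
because $M^\perp$ is $\fb$-stable and contains $v$. That proves the first assertion.

Now assume $M^1\subseteq E'$. By (\ref{eqn:stratum}), $fv\in\fb v+E$. Taking components in
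$V^{-1}$ shows $f\in\fb$. If $\olambda$ were on, then $v\in M^\perp\subseteq M$, so $v\in E'$,
which is false. This proves (a), and $M\subseteq M^\perp$. Since $fM^1\subseteq M^{-1}$, we
obtain (b) and $\dim M^{-1}\geq b$.

Let $C=M^0$ and $A=M^\perp\cap V^0$, so that $\dim C+\dim A=s$. Since $V^0\subseteq\fl v$,
(\ref{eqn:stratum}) gives $A\subseteq\fb^{-1}v$. The reverse inclusion holds because
$v\in M^\perp$. As $f\in\fb$, we have $\dim A=\dim\fb^{-1}=s-c$. For $x\in M^1$ we have
$\Gamma_x(A)=\fb^{-1}x\subseteq C$. This proves (c) and (d). Finally, (c) shows that the image
of $\Gamma_x$ has dimension at most $2c$. So (e) follows from Lemma~\ref{lemma:clifford}(b).
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:codim}}\label{sec:conclusion}
Assume $d>0$ and let $l$ be general. By Lemma~\ref{lemma:reduction}, it suffices to find an
extremal test space. Let $v\in K$ be general.

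\smallskip
\noindent{\bf Case 1:} ($K=0$): Then $\sum_iM_i=V$, so $V=V_\theta$ is extremal.

\smallskip
\noindent{\bf Case 2:} ($v$ has rank $1$, $3$ or $4$): The space $(\fl v)^\perp$ is extremal by
Lemma~\ref{lemma:vector}. It is a test space by Lemma~\ref{lemma:orbits}.

\smallskip
\noindent{\bf Case 3:} ($v$ has rank $2$, and $M_i\cap E\not\subseteq E'$ for some $i$): By
Lemma~\ref{lemma:vector}, $E'$ is extremal. Since $E'$ is a hyperplane in $E$, the spaces
$M_j\cap E$ span $E$. So $E=V_\kappa$ is extremal.

\smallskip
\noindent{\bf Case 4:} ($v$ has rank $2$, and $M_i\cap E\subseteq E'$ for all $i$): All the
shapes are off by Lemma~\ref{lemma:local}(a). So $\dim R=d+1\geq2$ by Lemma~\ref{lemma:d}.
Applying (\ref{eqn:extremal}) to $E'$ gives
\begin{equation}\label{eqn:sumb}
\sum_ib_i=n-1+\dim R\geq n+1.
\end{equation}
By (\ref{eqn:euler}) and Lemma~\ref{lemma:local}(d),
\[2n+s-\dim K+\dim R=\sum_i\dim M_i\geq2(n-1+\dim R)+\sum_ic_i.\]
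Therefore
\begin{equation}\label{eqn:sumc}
\sum_ic_i\leq s+2-\dim K-\dim R\leq s-1.
\end{equation}
By Lemma~\ref{lemma:local}(e), at most three of the $b_i$ are nonzero.

Let $\xi\in R$ be general. Each $\xi_i$ lies in $M_i\cap E'$. So at most three components are
nonzero, and they are isotropic by Lemma~\ref{lemma:local}(b). Three isotropic vectors with sum
zero are pairwise orthogonal. Hence the $\xi_i$ span a totally isotropic subspace
$\Pi\subseteq E$ of dimension $1$ or $2$. By Lemmas~\ref{lemma:clifford}(a)
and~\ref{lemma:plane}, $\fl\Pi$ is a test space. It is extremal by
Lemma~\ref{lemma:relation}.

\smallskip
This proves Theorem~\ref{thm:codim}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:recursion}}

The tuples produced in Cases~1 and~2 of Section~\ref{sec:conclusion} consist of long roots
outside $\Phi_0$. The tuple produced in Case~3 contains a negative root, by
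Lemma~\ref{lemma:local}. All these tuples are reduced. So for (A) we must show that Case~4
occurs only for three copies of a sporadic shape.

\subsection{Reduction to types $F_4$ and $E_7$}
Assume we are in Case~4.

\begin{Lemma}\label{lemma:sperner}
Write $b=b_i$ and $c=c_i$. Then $s-2c\leq2^{-b}s\binom{b}{\lfloor b/2\rfloor}$. If $s=32$ and
$b=5$, then $c\geq12$.
\end{Lemma}
\begin{proof}
Let $D=M_i\cap E$, and choose a totally isotropic $D'\subseteq E'$ dual to $D$. By
Lemma~\ref{lemma:clifford}(b), $V^0$ is a module over the Clifford algebra of $D\oplus D'$,
which is ${\rm End}(\bigwedge D)$. So $V^0$ is free over $\bigwedge D$. It has a monomial basis
indexed by the poset ${\mathcal B}$ made of $2^{-b}s$ disjoint copies of the Boolean lattice of
rank $b$. Order the monomials first by copy and then lexicographically.

Let ${\mathcal C}\subseteq{\mathcal A}\subseteq{\mathcal B}$ be the sets of leading monomials
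of the spaces $C\subseteq A$ from Lemma~\ref{lemma:local}(c). They have $c$ and $s-c$ elements.
Since $D\cdot A\subseteq C$, anything strictly above an element of ${\mathcal A}$ in
${\mathcal B}$ lies in ${\mathcal C}$. So ${\mathcal A}\setminus{\mathcal C}$ is an antichain
of size $s-2c$. Sperner's theorem \cite{Sperner} says that the largest antichains of a Boolean
lattice are exactly its middle levels. This gives the bound.

For $s=32$ and $b=5$ the bound is $c\geq11$. If $c=11$, then
${\mathcal A}\setminus{\mathcal C}$ is a middle level, and ${\mathcal C}$ is the union of the
levels above it. But then $c$ is $6$ or $16$, a contradiction.
\end{proof}

Since $E'$ is nondegenerate, $b_i\leq(n-1)/2$. At most three $b_i$ are nonzero, so
(\ref{eqn:sumb}) forces $n\geq5$. Also $s>0$ by (\ref{eqn:sumc}). Now $2n+s+1=\dim G/P$, and
$s+1$ is the dimension of the adjoint variety of the simple factor of $L$ containing $\kappa$.
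In type $G_2$ there is no long root in $\Phi_0$. In types $A,B,C,D$, the factors with $s>0$
give $n=2,4,1,4$ respectively. The remaining cases are:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$\Phi_0$ & $C_3$ & $A_5$ & $D_6$ & $E_7$\\ \hline
$(n,s)$ & $(5,4)$ & $(6,8)$ & $(8,16)$ & $(12,32)$\\ \hline
\end{tabular}
\end{center}

In type $E_6$ we have $\sum_ib_i\leq6$, contradicting (\ref{eqn:sumb}). In type $E_8$, one
$b_i$ is $5$ and two others are at least $3$. Lemma~\ref{lemma:sperner} gives
$\sum_ic_i\geq12+10+10$, contradicting (\ref{eqn:sumc}).

In type $F_4$, three of the $b_i$ equal $2$, and these indices have $c_i\geq1$. In type $E_7$,
three of the $b_i$ equal $3$, and these indices have $c_i\geq5$. In both types
$\sum_ic_i\geq s-1$, so every inequality leading to (\ref{eqn:sumc}) is an equality. Hence
exactly three shapes are nonempty. They are off, and each satisfies
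\begin{equation}\label{eqn:data}
(|\olambda_i|,b_i,c_i)=(5,2,1)\mbox{ in type $F_4$},\qquad
(|\olambda_i|,b_i,c_i)=(11,3,5)\mbox{ in type $E_7$}.
\end{equation}
Recall that $b_i=|\olambda_i\cap I(\varphi_i)|$, where $\varphi_i\in\Phi_0$ is long and
positive.

It remains to identify these shapes and to prove (B). For three off shapes,
Lemma~\ref{lemma:d} says that the product vanishes once $\dim R\geq2$. By (\ref{eqn:excess}),
the inequalities in (B) say that
\begin{equation}\label{eqn:check}
\sum_{i=1}^3\dim(M_i\cap V_z)\leq\dim V_z+1
\end{equation}
for general $l$ and every test space $V_z$ attached to a long root. For sporadic triples this
is clear when $V_z$ is $0$ or $V$.

\subsection{Type $F_4$}
Here $V$ is the space of primitive vectors in $\bigwedge^3\CC^6$ for $Sp_6$. Its weights are
$\pm\eps_j$ and $\pm\eps_1\pm\eps_2\pm\eps_3$; we write the latter as sign vectors. There are
two shapes of size $5$. Both contain
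\[({-}{-}{-}),\quad({-}{-}{+}),\quad-\eps_1,\quad({-}{+}{-}).\]
The fifth weight is $({-}{+}{+})$ for the sporadic shape and $-\eps_2$ for the other one. The
long positive roots of $\Phi_0$ are the $2\eps_j$, and the second shape meets each $I(2\eps_j)$
at most once. So (\ref{eqn:data}) forces the sporadic shape, which proves (A) in this type.

The sporadic shape consists of all weights with first coordinate $-1$. So for (B) we have
$M_i=V\cap(x_i\wedge\bigwedge^2\CC^6)$ with $x_1,x_2,x_3\in\CC^6$ general. The linear form
$\xi\mapsto\xi\wedge x_1\wedge x_2\wedge x_3$ kills every $M_i$. It is nonzero on $V$. Indeed,
the annihilator of $V$ under the wedge product is $\eta\wedge\CC^6$, where $\eta$ is the
invariant bivector, and this space has no nonzero decomposable element. Hence
$\dim R\geq15-13=2$, and the cube vanishes.

To check (\ref{eqn:check}), note that no two $x_i$ are orthogonal. The test spaces for
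$\Phi_{-1}$ and $\Phi_1$ have dimensions $1$ and $7$, and are indexed by Lagrangian subspaces
$U$. They meet $M_i$ in dimensions $1$ and $4$ if $x_i\in U$, and in dimensions $0$ and $1$
otherwise. At most one $x_i$ lies in $U$, so (\ref{eqn:check}) holds. The test spaces for
$\Phi_0$ have dimension $5$, and are indexed by lines $z\subset\CC^6$. Here $\dim(M_i\cap V_z)$
is $5$ if $z=\CC x_i$, is $0$ if $z$ is not orthogonal to $x_i$, and is $2$ otherwise. The sum
is at most $6$, as required.

\subsection{Type $E_7$}
Here $V$ is a half-spin representation of $Spin_{12}$. Record a weight
$\frac12(\pm1,\ldots,\pm1)$ by its set $S\subseteq\{1,\ldots,6\}$ of plus signs, where $|S|$ is
even. Send $S$ to the strict partition with parts $\{6-j:j\in S,\ j<6\}$. This identifies
$\Phi_1$ with the strict partitions inside $54321$, ordered by containment. The sporadic shape
is the order ideal generated by $43$. It consists of the $S\subseteq\{2,\ldots,6\}$ with
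$|S|\leq2$.

The highest root of $D_6$ has height $9$. So $c_i=5$ means that $\varphi_i$ has height $4$.
There are four such roots:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\varphi$ & two weights in $I(\varphi)\cap\Phi_1$ & all others contain & size of its ideal\\
\hline
$\eps_1-\eps_5$ & $5,\ 52$ & $53$ & $15$\\
$\eps_2+\eps_6$ & $4,\ 421$ & $431$ & $14$\\
$\eps_3+\eps_5$ & $31,\ 321$ & $431$ & $14$\\
$\eps_2-\eps_6$ & $41,\ 42$ & $43$ & $11$\\ \hline
\end{tabular}
\end{center}
Since $b_i=3$, the shape $\olambda_i$ contains the ideal generated by the partition in the
third column. Since $|\olambda_i|=11$, it is sporadic. This completes the proof of (A).

For (B), pure spinors in ${\mathbb P}(V)$ correspond to one family of maximal isotropic
subspaces $U\subset\CC^{12}$. Two members of this family meet in even dimension. The $i$th flag
contains a line $\ell_i$ and a member $U_i\supset\ell_i$. By the description of the sporadic
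shape, the pure spinor of $U$ lies in $M_i$ if and only if
\[\ell_i\subset U\qquad\mbox{and}\qquad\dim(U\cap U_i)\geq4.\]
For general flags, no two $\ell_i$ are orthogonal, and $U_i\cap U_j=0$ for $i\neq j$. The
orthogonal complement of $\ell_1+\ell_2+\ell_3$ is a nondegenerate $\CC^9$, and the
$F_i=U_i\cap\CC^9$ are general isotropic $4$-spaces in it.

We claim that infinitely many isotropic $4$-spaces $F\subset\CC^9$ satisfy
$\dim(F\cap F_i)\geq2$ for all $i$. Each such $4$-space extends uniquely to a member
$\widetilde F$ of a fixed family of isotropic $5$-spaces in $\CC^{10}\supset\CC^9$. Two members
of that family meet in odd dimension. So the $\widetilde F_i$ meet pairwise in three distinct,
mutually orthogonal lines. These lines lie in an isotropic $3$-space, which is contained in a
${\mathbb P}^1$ of members $\widetilde F$. Each of them meets $\widetilde F_i$ in dimension at
least $2$, hence at least $3$. This proves the claim.

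For such an $F$, let $U_i'$ be the member of our family in $\CC^{12}$ that contains $F+\ell_i$.
Then $\dim(U_i'\cap U_i)$ is at least $3$, hence at least $4$. So the pure spinor of $U_i'$
lies in $M_i$. The members containing $F$ form a line in ${\mathbb P}(V)$, and the $U_i'$ are
three distinct points on it. This yields a relation whose components span that line. Different
$F$ give different lines, so $\dim R\geq2$ and the cube vanishes.

Finally we check (\ref{eqn:check}) for the three remaining orbits of long roots.

\smallskip
\noindent($\Phi_{-1}$): The test space is the line of a pure spinor $U$. It lies in at most one
$M_i$, since $U$ contains at most one $\ell_i$.

\smallskip
\noindent($\Phi_1$): The test space has dimension $16$ and is indexed by $U$. If $U$ has
position $S_i$, then $\dim(U\cap U_i)=6-|S_i|$. So $|S_i|+|S_j|\geq6$ for $i\neq j$. The number
$\dim(M_i\cap V_z)$ counts the weights of the sporadic shape that differ from $S_i$ in at most
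two signs. If $\ell_i\subset U$, it is $11,8,6$ for $|S_i|=0,2,4$. Otherwise it is $5,3,0$ for
$|S_i|=2,4,6$. The sum is therefore at most $14$.

\smallskip
\noindent($\Phi_0$): The test space has dimension $8$ and is indexed by an isotropic plane $z$.
For distinct $j,j'>1$, the positions
\[-\eps_1-\eps_j,\quad-\eps_1+\eps_j,\quad-\eps_j-\eps_{j'},\quad\eps_j-\eps_{j'},\quad
\eps_j+\eps_{j'},\quad\eps_1\pm\eps_j\]
give $\dim(M_i\cap V_z)=7,4,4,3,1,0$ respectively. In the first two cases $\ell_i\subset z$.
Then $z$ is not orthogonal to either of the other two lines, so the other terms are $0$. In the
third case $z\subset U_i$. Then $z$ meets the other two maximal isotropic spaces trivially, so
the other terms are at most $1$. If none of these cases occurs, every term is at most $3$. Thus
the sum is at most $9$.

\smallskip
This completes the proof of (B).\qed

\end{document}
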